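\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{A short proof of the Liebeck--Nikolov--Shalev conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Liebeck--Nikolov--Shalev conjecture says that a nonabelian finite simple group $G$ is a product of $O(\log|G|/\log|A|)$ conjugates of any subset $A$ with $|A|\ge2$. It was proved in two papers, one by Gill, Lifshitz, Pyber, and Szab\'o and one by Lifshitz. We give a short proof that assumes no result of either paper and does not need the Larsen--Tiep character bound.

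The main step is to reach size $|G|^c$. For alternating groups we do this with a truncated second moment and a random subproduct, and for classical groups of large rank we use linear algebra.
\end{abstract}

\section{Introduction}

A product of $k$ conjugates $A^\sigma=\sigma^{-1}A\sigma$ of a set $A$ has at most $|A|^k$ elements. At least $\log|G|/\log|A|$ conjugates are therefore needed to cover a finite group $G$. This paper concerns the theorem that in a simple group a constant multiple of this number is enough. Throughout, simple groups are nonabelian.

\subsection{Products of conjugates}

Liebeck and Shalev~\cite{LS01} proved this for sets that are invariant under conjugation, and Liebeck, Nikolov, and Shalev~\cite{LNS} conjectured it for all sets. Gill, Pyber, Short, and Szab\'o~\cite{GPSS} settled the case of bounded rank. Gill, Lifshitz, Pyber, and Szab\'o~\cite{GLPS} treated sets of size at least $|G|^\delta$, and Lifshitz~\cite{Lif} then obtained the full statement in the following form.

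\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every finite simple group $G$ and every $A\subseteq G$ with $|A|\ge2$:
\begin{enumerate}
\item $G$ is a product of at most $C\log|G|/\log|A|$ conjugates of $A$;
\item for every $i\ge1$, some $\sigma_1,\dots,\sigma_i\in G$ satisfy
$|A^{\sigma_1}\cdots A^{\sigma_i}|\ge\min(|A|^{ci},|G|)$.
\end{enumerate}
\end{thm}

Besides the main theorem of \cite{GLPS}, the proof in \cite{Lif} needs the character bound of Larsen and Tiep~\cite{LT}, which rests on Deligne--Lusztig theory. For alternating groups it passes through four ranges of sizes, using a series of structural dichotomies. Dona~\cite{Dona} found a combinatorial argument for groups of Lie type. It also depends on \cite{GLPS}, uses conjugates of both $A$ and $A^{-1}$, and gives the bound $O_\eps((\log|G|/\log|A|)^{1+\eps})$.

We prove Theorem~\ref{thm:main} from the classification of finite simple groups and the results listed in Section~\ref{sec:prelim}, all of which predate the conjecture. The skew-product theorem \cite[Theorem 1.4]{Lif} is neither used nor reproved.

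\subsection{Method}

By Cauchy--Schwarz, a product of conjugates of $A$ is large if it is unlikely that $g_1\cdots g_k=1$, where the $g_t$ are independent random conjugates of random elements of $AA^{-1}$. Our main observation is that this event is unlikely as soon as some \emph{subproduct} of the $g_t$ lies in a large conjugacy class. It remains to find such a subproduct.

In a classical group an initial segment works, because ranks of random conjugates nearly add. In $\Alt(n)$ a random subproduct works, provided that the $g_t$ together move a positive proportion of the points. We secure this by discarding some atypical choices before applying Cauchy--Schwarz. These two arguments, Propositions~\ref{prop:clgrowth} and~\ref{prop:altgrowth}, reach size $|G|^c$ in one step and use no characters. They are the main contribution of the paper.

The passage from size $|G|^c$ to the whole group follows the plan of \cite{GLPS}, and we prove what we need in full. Three ideas there are theirs: a set that fails to grow is dense in a translate of a conjugacy class; a large set can be expanded by Fourier analysis in an abelian subgroup; and a well-spread set of permutations has small character averages.

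The second moment method for this problem also comes from \cite{GLPS,Lif}. Random subproducts are a tool from permutation group algorithms~\cite{BCFLS}, and ranks of products of random conjugates are studied in \cite{LT} as well.

\section{Preliminaries}\label{sec:prelim}

Permutations and matrices act on the right, logarithms are natural, and $x\sim A$ means that $x$ is uniform in $A$. The words `bounded' and `large' refer to absolute constants.

\subsection{Character bounds}

\begin{thm}[Gluck \cite{Gluck}]\label{thm:gluck}
There is $c_0>0$ such that $|\chi(g)|\le q^{-c_0}\chi(1)$ for every simple group of Lie type over $\F_q$, every irreducible character $\chi\ne1$, and every $g\ne1$.
\end{thm}

\begin{thm}[Larsen--Shalev {\cite[Theorems 1.1 and 1.3]{LaSh}}]\label{thm:lash}
Fix $\eps\in(0,1)$ and let $m$ be sufficiently large. If $g\in\Sym(m)$ has at most $m^{1-\eps}$ fixed points, then $|\chi(g)|\le\chi(1)^{1-\eps/3}$ for every irreducible character $\chi$.
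\end{thm}

\begin{thm}[Liebeck--Shalev {\cite[Theorem 1.1]{LS04}}]\label{thm:zeta}
The sum of $1/\chi(1)$ over the nonlinear irreducible characters of $\Sym(m)$ tends to $0$ as $m\to\infty$.
\end{thm}

\subsection{Facts about classical groups}

A simple classical group is $G=\Gamma/Z(\Gamma)$, where $\Gamma$ is one of $SL(V)$, $Sp(V)$, $SU(V)$, $\Omega(V)$ and $V=\F_q^n$. In the unitary case $q$ is a square. In the linear case we give $V$ the zero form. Orthogonal groups of odd dimension in characteristic $2$ are treated as symplectic groups.

We use the following from \cite[Chapter 2]{KL}. The index of $\Gamma$ in the full isometry group is at most $2q$. There is a totally singular subspace of dimension at least $n/2-1$. Every isometry between subspaces extends to $V$ (Witt's lemma). For large $n$ we have $q^{n^2/3}\le|G|\le q^{n^2}$.

\begin{fact}\label{fact:classical}
Let $G$ be a simple classical group as above, with $n$ large.
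\begin{enumerate}
\item[(a)] $G$ has at most $(6q)^n$ conjugacy classes \cite[Theorem 1]{LP97}.
\item[(b)] There is a bounded $\ell$ such that $\mathcal C^\ell=G$ for every conjugacy class $\mathcal C$ of size at least $|G|^{1/1000}$ \cite[Theorem 1.1]{LS01}.
\item[(c)] $G$ is a product of $200$ conjugates of a subgroup that is a central quotient of some $SL_d(Q)$ with $d\ge n/2-1$ \cite[Theorem 1]{Nik}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:SL}
Let $d\ge3$. Every element of $SL_d(Q)$ is a commutator in $GL_d(Q)$ \cite{Tho}. Moreover, $SL_d(Q)$ is a product of boundedly many conjugates of its upper unitriangular subgroup \cite[Theorem D]{LP01}.
\end{fact}

\subsection{Width}

For $A\subseteq G$, let $M_k(A)$ be the largest size of a product of $k$ conjugates of $A$. The \emph{width} $w(A)$ is the least $k$ with $M_k(A)=|G|$. Any set $y_0A_1y_1\cdots A_ky_k$ is a translate of a product of conjugates of $A_1,\dots,A_k$, so
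\begin{equation}\label{eq:width}
B\subseteq y_0Ay_1\cdots Ay_k\quad\Longrightarrow\quad w(A)\le k\,w(B).
\end{equation}
Also, $B^2=G$ whenever $|B|>|G|/2$. We use both observations without comment.

\section{From collisions to growth}

\begin{lem}\label{lem:collision}
Let $A_1,\dots,A_k$ be nonempty subsets of a finite group $G$, and let $M$ be the largest size of a product $A_1^{\sigma_1}\cdots A_k^{\sigma_k}$. Choose $a_t,b_t\sim A_t$ and $\pi_t\sim G$, all independently, and set
\[
g_t=\pi_tb_ta_t^{-1}\pi_t^{-1}.
\]
If an event $E$ is determined by the $a_t$ and the $\pi_t$, then
\[
\Pr[E]^2\le M\Pr[E\text{ and }g_1\cdots g_k=1].
\]
In particular, $1/M\le\Pr[g_1\cdots g_k=1]$.
\end{lem}

\begin{proof}
Put $y_1=\pi_1$ and $y_t=a_{t-1}^{-1}\pi_{t-1}^{-1}\pi_t$ for $t>1$. For fixed $a$, the map $\pi\mapsto y$ is a bijection of $G^k$, so the tuples $y,a,b$ are independent. Write $Z(a)=y_1a_1\cdots y_ka_k$. Then $Z(a)=\pi_ka_k$ and $Z(b)=g_1\cdots g_k\,Z(a)$.

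Now condition on $y$. The function $Z$ takes at most $M$ values, and $E$ depends only on $a$. Cauchy--Schwarz gives
\[
\Pr[E\mid y]^2\le M\sum_z\Pr[E,\,Z(a)=z\mid y]^2\le M\Pr[E,\,Z(a)=Z(b)\mid y].
\]
Average over $y$ and use convexity on the left.
\end{proof}

The $g_t$ are independent, and their distributions are invariant under conjugation. This has two consequences. The first is a form of the generalized Frobenius formula of \cite{GLPS}.

\begin{corollary}\label{cor:frob}
Let $\beta_\chi=|\E_{a,b\sim A}\chi(ba^{-1})|/\chi(1)$ for each irreducible character $\chi$. Then
\[
\frac{|G|}{M_k(A)}\le\sum_\chi\chi(1)^2\beta_\chi^k.
\]
\end{corollary}

\begin{proof}
Take every $A_t=A$. We have $|G|\Pr[g_1\cdots g_k=1]=\sum_\chi\chi(1)\E\chi(g_1\cdots g_k)$. By Schur's lemma, the mean of $g_t$ in the representation affording $\chi$ is a scalar of modulus $\beta_\chi$.
\end{proof}

For $S\subseteq[k]$, let $g_S$ be the product of the $g_t$ with $t\in S$, in increasing order.

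\begin{lem}\label{lem:sub}
For every $S\subseteq[k]$ and $L>0$,
\[
\Pr\bigl[g_1\cdots g_k=1\text{ and }|g_S^G|\ge L\bigr]\le1/L.
\]
\end{lem}

\begin{proof}
Condition on $(g_t)_{t\in S}$. The distributions of the other factors are central in the group algebra, so $g_1\cdots g_k$ is distributed as $g_Sh$, where $h=g_{[k]\setminus S}$. The distribution of $h$ is invariant under conjugation. Hence $h=g_S^{-1}$ with probability at most $1/|g_S^G|$.
\end{proof}

\section{Groups of Lie type}\label{sec:lie}

\subsection{Bounded rank}

\begin{prop}\label{prop:bounded}
If $G$ is a large simple group of Lie type of bounded rank and $|A|\ge2$, then $w(A)=O(\log|G|/\log|A|)$.
\end{prop}

\begin{proof}
There is a constant $\gamma\in(0,1]$ with $q^{-c_0}\le|G|^{-\gamma}\le1/4$. For $\chi\ne1$, Theorem~\ref{thm:gluck} gives
\[
\beta_\chi\le|A|^{-1}+|G|^{-\gamma}\le\min\bigl(\tfrac34,\,2|A|^{-\gamma}\bigr)\le|A|^{-\gamma/4},
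\]
where the last step uses $2(3/4)^3<1$. For $k=\lceil4\log|G|/(\gamma\log|A|)\rceil$, the sum in Corollary~\ref{cor:frob} is less than $2$. Thus $w(A)\le2k$.
\end{proof}

\subsection{Ranks of random conjugates}

From now until the end of this section, $G=\Gamma/Z(\Gamma)$ is classical and $n$ is large. For $g\in G$ put
\[
\rho(g)=\min_{\lambda\in\F_q}\rk(g-\lambda),
\]
computed with any matrix representing $g$. At most $q^{2ns}$ matrices have rank at most $s$, so at most $q^{2ns}$ elements of $G$ have $\rho(g)\le s$. The next lemma is where the form on $V$ enters.

\begin{lem}\label{lem:orbit}
Let $u_1,\dots,u_r\in V$ be linearly independent, with $1\le t\le r\le n/20$. The orbit of $(u_1,\dots,u_t)$ under the pointwise stabilizer of $u_{t+1},\dots,u_r$ in $\Gamma$ has size at least $q^{tn/4}$.
\end{lem}

\begin{proof}
Let $U=\langle u_1,\dots,u_r\rangle$. There is a totally singular $T\le U^\perp$ with $T\cap U=0$ and $\dim T\ge n/2-1-2r\ge n/3$. For any $z_1,\dots,z_t\in T$, adding $z_i$ to $u_i$ for $i\le t$ and fixing the other $u_i$ defines an injective isometry on $U$. It extends to $V$ by Witt's lemma. Passing from the isometry group to $\Gamma$, we get an orbit of size at least $q^{tn/3}/(2q)\ge q^{tn/4}$.
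\end{proof}

\begin{lem}\label{lem:class}
If $\rho(g)>n/40$, then $|g^G|\ge q^{n^2/700}$.
\end{lem}

\begin{proof}
Lift $g$ to $\Gamma$, and choose independent vectors $v_1,v_1g,\dots,v_s,v_sg$ with $s$ maximal. Let $U$ be their span and $W$ a complement. By maximality $vg\in U+\langle v\rangle$ for all $v\in W$. So $g$ followed by the projection onto $W$ acts on $W$ as a scalar $\lambda$. Then $W(g-\lambda)\le U$, whence $\rho(g)\le2\dim U=4s$.

Thus $s\ge t:=\lceil n/160\rceil$. If $\sigma\in\Gamma$ fixes $v_1,\dots,v_t$, then $v_ig^\sigma=(v_ig)\sigma$ for $i\le t$. By Lemma~\ref{lem:orbit}, $g$ has at least $q^{n^2/640}$ conjugates in $\Gamma$. Finally, $|Z(\Gamma)|\le q$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $R=q^{n/20}$. If $\rho(x),\rho(g)\le n/40$, then
\[
\E_{\sigma\sim G}R^{-\rho(xg^\sigma)}\le R^{-\rho(x)-\rho(g)/2}.
\]
\end{lem}

\begin{proof}
We may assume $g\ne1$ and take $\sigma\sim\Gamma$. Choose representatives in $GL(V)$ such that $X=x^{-1}-1$ and $Y=g-1$ have ranks $\rho(x)$ and $\rho(g)$. Since $\rk(xg^\sigma-1)\le n/20$, the minimum defining $\rho(xg^\sigma)$ is attained at $\lambda=1$. Hence $\rho(xg^\sigma)=\rk(Y^\sigma-X)$.

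Let $e$ be the dimension of the intersection of the images of $X$ and $Y^\sigma$. Let $e^*$ be the same quantity for their transposes on $V^*$. The map $X$ sends $\ker(Y^\sigma-X)$ into the intersection of the images. The kernel of this restriction is $\ker X\cap\ker Y^\sigma$, of codimension $\rho(x)+\rho(g)-e^*$ in $V$. Therefore
\[
\rho(xg^\sigma)\ge\rho(x)+\rho(g)-e-e^*.
\]

If $e\ge t\ge1$, then $\sigma$ maps an independent $t$-tuple in the image of $Y$ to a $t$-tuple in the image of $X$. There are at most $q^{tn/20}$ such pairs of tuples, so Lemma~\ref{lem:orbit} gives $\Pr[e\ge t]\le q^{tn/20-tn/4}=R^{-4t}$. The same holds for $e^*$, because $\Gamma$ acts on $V^*$ as a classical group of the same type. Hence $\Pr[e+e^*\ge t]\le2R^{-2t}$, and
\[
\E R^{e+e^*}\le1+2\sum_{t\ge1}R^{-t}\le R^{1/2}\le R^{\rho(g)/2}.\qedhere
\]
\end{proof}

\subsection{Growth up to a power of $|G|$}

\begin{prop}\label{prop:clgrowth}
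If $|A|\ge2$ and $k=\lceil240\log|G|/\log|A|\rceil$, then $M_k(A)\ge|G|^{1/800}$.
\end{prop}

\begin{proof}
Fix $a\in A$ and list the elements $b\in A$ in increasing order of $\rho(ba^{-1})$. At most $R^{40s}$ elements have $\rho\le s$, so the $j$th one satisfies $R^{-\rho(ba^{-1})/2}\le j^{-1/80}$. By concavity and the inequality $\sum_{j\le N}1/j\le N^{2/3}$,
\begin{equation}\label{eq:beta}
\beta:=\E_{a,b\sim A}R^{-\rho(ba^{-1})/2}\le\Bigl(\frac1{|A|}\sum_{j\le|A|}\frac1j\Bigr)^{1/80}\le|A|^{-1/240}.
\end{equation}

Take the $g_t$ of Lemma~\ref{lem:collision} with every $A_t=A$, and put $x_t=g_1\cdots g_t$ and $x_0=1$. Let $E_t$ be the event that $\rho(g_s),\rho(x_s)\le n/40$ for all $s\le t$. Conditioning on $g_1,\dots,g_{t-1}$ and on the class of $g_t$, Lemma~\ref{lem:rank} gives
\[
\E\bigl[1_{E_t}R^{-\rho(x_t)}\bigr]\le\beta\,\E\bigl[1_{E_{t-1}}R^{-\rho(x_{t-1})}\bigr].
\]
It follows that $\Pr[E_k,\ x_k=1]\le\beta^k\le1/|G|$.

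If $E_k$ fails, then by Lemma~\ref{lem:class} one of the $2k$ subproducts $g_t,x_t$ has at least $q^{n^2/700}$ conjugates. Since $k=O(n^2\log q)$, Lemma~\ref{lem:sub} yields
\[
\Pr[x_k=1]\le|G|^{-1}+2kq^{-n^2/700}\le|G|^{-1/800}.
\]
Now apply Lemma~\ref{lem:collision}.
\end{proof}

\subsection{Growth or density in a conjugacy class}

\begin{lem}\label{lem:boost}
If $|B|\ge|G|^{1/800}$, then $M_k(B)\ge|G|^{1-1/4000}$ for some bounded $k$.
\end{lem}

\begin{proof}
Take $\ell$ from Fact~\ref{fact:classical}(b) and put $\eta=1/(8000\ell)$. Replace $B$ by a product of two of its conjugates for as long as this multiplies its size by more than $|G|^\eta$. This stops within $1/\eta$ steps, so we may assume $M_2(B)\le|G|^\eta|B|$.

For a class $\mathcal C$, let $\nu(\mathcal C)=\Pr_{a,b\sim B}[ba^{-1}\in\mathcal C]=\nu(\mathcal C^{-1})$. Lemma~\ref{lem:collision} with $k=2$ gives
\[
\sum_{\mathcal C}\frac{\nu(\mathcal C)^2}{|\mathcal C|}\ge\frac1{|G|^{\eta}|B|}.
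\]
By Fact~\ref{fact:classical}(a) there are at most $|G|^\eta$ classes, so one of them satisfies $\nu(\mathcal C)^2|B|\ge|G|^{-2\eta}|\mathcal C|$. Since $\nu(\mathcal C)\le1$, some $a\in B$ has
\[
|Ba^{-1}\cap\mathcal C|\ge\nu(\mathcal C)|B|\ge|G|^{-2\eta}|\mathcal C|.
\]
Since $\nu(\mathcal C)\le|\mathcal C|/|B|$, we also have $|\mathcal C|\ge|G|^{-2\eta}|B|\ge|G|^{1/1000}$.

Every $x\in G$ is therefore a product $c_1\cdots c_\ell$ with $c_i\in\mathcal C$. A random conjugate of $Ba^{-1}$ contains $c_i$ with probability at least $|G|^{-2\eta}$. So a product of $\ell$ independent random conjugates of $Ba^{-1}$ has expected size at least $|G|^{1-2\eta\ell}=|G|^{1-1/4000}$.
\end{proof}

\subsection{Covering the group}

\begin{lem}\label{lem:abelian}
Let $d$ be large and $m=\lfloor d/3\rfloor$. Let $N\le SL_d(Q)$ consist of the matrices $\diag\bigl(\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right),1\bigr)$, where $X$ is $m\times m$. Every $D\subseteq N$ with $|D|\ge|N|^{1/2}$ has bounded width in $SL_d(Q)$.
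\end{lem}

\begin{proof}
We first cover $N$, which we identify with the additive group of $m\times m$ matrices. Let $K$ be generated by $N$ and the block diagonal elements of $SL_d(Q)$ with blocks of sizes $m,m,d-2m$. It induces on $N$ exactly the maps $X\mapsto uXv$ with $u,v\in GL_m(Q)$.

Fix a nontrivial additive character $\psi$ of $\F_Q$. Let $\beta_r$ be the average, over the matrices $\xi$ of rank $r$, of
\[
\phi(\xi)=\E_{a,b\sim D}\psi(\tr\xi(b-a))=|\E_{a\sim D}\psi(\tr\xi a)|^2.
\]
Apply Lemma~\ref{lem:collision} in $K$ with every $A_t=D$. Fourier inversion on $N$ gives
\[
\frac{|N|}{M}\le\sum_\xi\beta_{\rk\xi}^k\le1+\sum_{r=1}^mQ^{2rm}\beta_r^k.
\]

Choose uniform independent matrices $X,Y$ of shapes $m\times r$ and $r\times m$. With probability at least $\prod_{i\ge1}(1-2^{-i})^2>1/16$ the product $XY$ has rank $r$, and it is then uniform among matrices of that rank. For fixed $z$ we have $\E\psi(\tr XYz)=\Pr[Yz=0]=Q^{-r\rk z}$. As $\phi\ge0$, and at most $Q^{m^2/4}$ matrices have rank at most $m/8$,
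\[
\beta_r\le16\,\E_{a,b\sim D}Q^{-r\rk(b-a)}\le16\Bigl(Q^{-rm/8}+\frac{Q^{m^2/4}}{|D|}\Bigr)\le32Q^{-rm/8}.
\]
With $k=24$ we get $M>|N|/2$. So $N$ is a product of $48$ conjugates of $D$.

It remains to bound the width of $N$. In the top left $2m\times2m$ block, for $u\in GL_m(Q)$, put
\[
s(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-u^{-1}&1\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
h(u)=s(u)s(-1)=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.
\]
Then $h(u)h(v)h(u^{-1}v^{-1})=\diag(uvu^{-1}v^{-1},1)$. By Fact~\ref{fact:SL}, the top left copy of $SL_m(Q)$ lies in a product of $18$ conjugates of $N$.

Split $[d]$ into four intervals of length at most $m$. The upper unitriangular group is the product of its four diagonal block subgroups and its six off-diagonal block subgroups, in a suitable order. The former lie in conjugates of $SL_m(Q)$, and the latter in conjugates of $N$. The second part of Fact~\ref{fact:SL} finishes the proof.
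\end{proof}

\begin{prop}\label{prop:clcover}
If $|B|\ge|G|^{1/800}$, then $w(B)$ is bounded.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:boost} we may assume $|B|\ge|G|^{1-1/4000}$. Let $H$ be the subgroup in Fact~\ref{fact:classical}(c). The group $N$ of Lemma~\ref{lem:abelian} embeds in $H$, and $|N|\ge|H|^{1/10}\ge|G|^{1/2000}$. By averaging, some $y\in G$ satisfies $|By\cap N|\ge|B||N|/|G|\ge|N|^{1/2}$. Lemma~\ref{lem:abelian} covers $H$ by a bounded product of conjugates of $By\cap N$, and $w(H)\le200$.
\end{proof}

\begin{rem}
A reader willing to assume the bound $|\chi(g)|\le\chi(1)^{1-c\log|g^G|/\log|G|}$ of \cite{LT} can replace this whole section by the following. Let $\kappa$ be the least degree of a nontrivial irreducible character. By \cite{LaSe,LP97}, a simple group of Lie type has at most $\kappa^{C}$ classes, for an absolute $C$. Nontrivial classes have size greater than $\kappa$, so at most $x^{C+1}$ elements lie in classes of size at most $x$. The argument for \eqref{eq:beta} then gives $\beta_\chi\le|A|^{-c'\log\chi(1)/\log|G|}$. For a suitable $k=O(\log|G|/\log|A|)$, the sum in Corollary~\ref{cor:frob} is at most $1+\sum_{\chi\ne1}\chi(1)^{-C-1}<2$.
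\end{rem}

\section{Alternating groups}

In the next two subsections $G=\Alt(n)$ and $n$ is large.

\subsection{Growth up to $n^{n/40}$}

For $A\subseteq G$, $a\in A$ and $i\in[n]$, define
\[
p_A(a,i)=\Pr_{b\sim A}\bigl[b\text{ agrees with }a\text{ at }i\bigm| b\text{ agrees with }a\text{ at }1,\dots,i-1\bigr].
\]
Thus $\prod_ip_A(a,i)=1/|A|$. The first inequality below is a pointwise relative of Shearer's lemma~\cite{CGFS}.

\begin{lem}\label{lem:weights}
Let $\theta=1/(3\log n)$. For every $W\subseteq[n]$ and $b\in A$,
\begin{align}
\E_{a\sim A}\Bigl[1_{\{a=b\text{ on }W\}}\prod_{i\in W}p_A(a,i)^{-1}\Bigr]&\le1,\label{eq:shearer}\\
\E_{a\sim A,\ i\sim[n]}\bigl[p_A(a,i)^\theta\bigr]&\le|A|^{-\theta/(4n)}.\label{eq:moment}
\end{align}
\end{lem}

\begin{proof}
The left side of \eqref{eq:shearer} is the sum of $\prod_{i\notin W}p_A(a,i)$ over those $a\in A$ that agree with $b$ on $W$. Choose the images of $1,\dots,n$ in turn as follows. At points of $W$, copy $b$. Elsewhere, sample from the distribution of a uniform element of $A$ conditioned on the choices so far. Stop if no element of $A$ fits these choices. Each summand is the probability of producing $a$, so the sum is at most $1$.

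For \eqref{eq:moment}, there are at most $n$ possible images of $i$, so $\Pr_a[p_A(a,i)<n^{-3}]\le n^{-2}$. Hence at least half of the $a\in A$ satisfy $p_A(a,i)\ge n^{-3}$ for all $i$. For these, the inequality $e^{-x}\le1-x/2$ on $[0,1]$ gives
\[
\E_i\,p_A(a,i)^\theta\le1-\frac{\theta}{2n}\sum_i\log\frac1{p_A(a,i)}=1-\frac{\theta\log|A|}{2n}.
\]
For the other $a$ this average is at most $1$. So the left side of \eqref{eq:moment} is at most $1-\theta\log|A|/(4n)$.
\end{proof}

\begin{prop}\label{prop:altgrowth}
If $A_1,\dots,A_k\subseteq G$ satisfy $|A_1|\cdots|A_k|\ge n^{36n}$, then some product $A_1^{\sigma_1}\cdots A_k^{\sigma_k}$ has size at least $n^{n/40}$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:collision}. For $j\in[n]$ put
\[
P_j=\prod_{t=1}^kp_{A_t}(a_t,j\pi_t),
\]
and call $j$ \emph{good} if $P_j\le1/n$. The points $j\pi_t$ are uniform and independent, so \eqref{eq:moment} gives $\E P_j^\theta\le n^{-9\theta}=e^{-3}$. By Markov's inequality, $j$ fails to be good with probability at most $n^\theta e^{-3}<1/4$. Let $E$ be the event that at least $n/2$ points are good. Then $\Pr[E]\ge1/2$, again by Markov's inequality.

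Let $F$ be the set of points fixed by all of $g_1,\dots,g_k$. We first show that $E$ almost forces $|F|\le3n/4$. For a fixed $J\subseteq[n]$, we have $J\subseteq F$ exactly when $a_t=b_t$ on $J\pi_t$ for every $t$. Condition on the $\pi_t$ and $b_t$, and multiply the $k$ instances of \eqref{eq:shearer}. This gives
\[
\E\Bigl[1_{\{J\subseteq F\}}\prod_{j\in J}P_j^{-1}\Bigr]\le1.
\]
So with probability at most $n^{-|J|}$, all points of $J$ are good and lie in $F$. If $E$ holds and $|F|>3n/4$, then $F$ contains at least $n/4$ good points. A union bound over $J$ yields
\begin{equation}\label{eq:bigF}
\Pr[E,\ |F|>3n/4]\le2^nn^{-n/4}.
\end{equation}

Now fix $g_1,\dots,g_k$ with $|F|\le3n/4$, and choose $S\subseteq[k]$ uniformly. Let $j\notin F$, and let $g_t$ be the first factor that moves $j$. Adding $t$ to $S$ or removing it changes $jg_S$, so $g_S$ moves $j$ with probability at least $1/2$. Thus $g_S$ moves at least $n/8$ points on average. In particular, it moves at least $n/16$ points with probability at least $1/16$.

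A permutation moving $s$ points has at most $s/2$ cycles on its support, so its centralizer in the symmetric group of the support has order at most $s^{s/2}$. It therefore has at least $s!/(2s^{s/2})$ conjugates in $G$, which exceeds $n^{n/33}$ when $s\ge n/16$. Averaging Lemma~\ref{lem:sub} over $S$ gives
\begin{equation}\label{eq:smallF}
\Pr[g_1\cdots g_k=1,\ |F|\le3n/4]\le16n^{-n/33}.
\end{equation}
By \eqref{eq:bigF}, \eqref{eq:smallF} and Lemma~\ref{lem:collision}, we have $1/4\le M(2^nn^{-n/4}+16n^{-n/33})$. Hence $M\ge n^{n/40}$.
\end{proof}

\subsection{Covering the group}

\begin{prop}\label{prop:altcover}
If $|B|\ge n^{n/40}$, then $w(B)$ is bounded.
\end{prop}

\begin{proof}
Put $\eps=1/200$. Choose $y\in G$ and $I\subseteq[n]$ with $|I|\le n-2$ so as to maximize $|By\cap\Alt(I)|\,n^{-2\eps|I|}$. Write $D=By\cap\Alt(I)$ and $m=|I|$. Comparison with sets $I$ of size $n-2$ shows that $|D|\ge n^{n/40-2-2\eps n}\ge n^{n/100}$. Thus $m\ge n/100$.

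Let $g=ba^{-1}\in\Sym(I)$, where $a,b\sim D$ are independent. For $T\subseteq I$, maximality gives $|Bya^{-1}\cap\Alt(I\setminus T)|\le n^{-2\eps|T|}|D|$. So $g$ fixes $T$ pointwise with probability at most $m^{-2\eps|T|}$. For $f>m^{1-\eps}$ it follows that
\begin{equation}\label{eq:fix}
\Pr[g\text{ has }f\text{ fixed points in }I]\le\binom mfm^{-2\eps f}\le(em^{-\eps})^f.
\end{equation}

Let $\chi$ be an irreducible character of $\Sym(I)$. We claim that if $g$ has exactly $f$ fixed points in $I$, then
\begin{equation}\label{eq:restrict}
|\chi(g)|/\chi(1)\le\bigl(m^f/\chi(1)\bigr)^{\eps/3}.
\end{equation}
For $f\ge m/2$ this is trivial, as $\chi(1)\le\sqrt{m!}\le m^f$. Otherwise restrict $\chi$ to the symmetric group of the support of $g$, which has index at most $m^f$. By Frobenius reciprocity, each irreducible constituent has degree at least $\chi(1)/m^f$. Applying Theorem~\ref{thm:lash} to each constituent proves \eqref{eq:restrict}.

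Use Theorem~\ref{thm:lash} when $f\le m^{1-\eps}$, and \eqref{eq:fix} and \eqref{eq:restrict} otherwise. For the set $D$ this gives
\[
\beta_\chi\le\chi(1)^{-\eps/3}\Bigl(1+\sum_{f\ge1}(em^{-2\eps/3})^f\Bigr)\le2\chi(1)^{-\eps/3}.
\]
Apply Corollary~\ref{cor:frob} in $\Sym(I)$ with $k=9/\eps$. By Theorem~\ref{thm:zeta},
\[
\frac{m!}{M_k(D)}\le2+2^k\sum_{\chi(1)>1}\frac1{\chi(1)}\le3.
\]
A product of $k$ conjugates of $D$ thus fills more than half of $\Alt(I)$, and its square is $\Alt(I)$. The conjugating elements may be taken in $G$, since we can multiply them by a transposition outside $I$.

It remains to bound $w(\Alt(I))$, for which we use a standard argument (see e.g.\ \cite[Lemma 4.1]{Cubic}). Let $X,Y\subseteq[n]$ satisfy $|X|=|Y|\ge6$, and suppose that $J=Y\setminus X$ has size at most $|X|/3$. Given $x\in\Alt(X\cup Y)$, choose $h\in\Alt(X)$ with $Jxh\subseteq Y$. Then choose $h'\in\Alt(Y)$ such that $xhh'$ fixes $J$ pointwise. Both choices are possible because these groups are $(|X|-2)$-transitive. Hence
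\[
\Alt(X\cup Y)=\Alt(X)\Alt(Y)\Alt(X),
\]
and so $w(\Alt(X))\le3w(\Alt(X\cup Y))$. Since $m\ge n/100$, boundedly many such enlargements lead from $I$ to $[n]$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion says that $w(A)=O(\log|G|/\log|A|)$. For large alternating groups it follows from Propositions~\ref{prop:altgrowth} and~\ref{prop:altcover} by \eqref{eq:width}. For classical groups of large dimension it follows in the same way from Propositions~\ref{prop:clgrowth} and~\ref{prop:clcover}. For the other large groups of Lie type it is Proposition~\ref{prop:bounded}.

By the classification, only finitely many groups remain, and for them it suffices to show $w(A)\le|G|$. Let $a\ne b$ lie in $A$. If a nonempty set $B$ satisfies $|BA^\sigma|=|B|$ for all $\sigma$, then $B$ is invariant under right multiplication by every conjugate of $ba^{-1}$, so $B=G$. Each new factor can therefore be chosen to enlarge the product until it is $G$.

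For the second assertion, write $G$ as a product of $w\le C\log|G|/\log|A|$ conjugates of $A$. If $i\ge w$, append $i-w$ more factors. If $i<w$, put $r=\lceil w/i\rceil\le2w/i$ and append factors until there are $ri$ of them. Divide the product into $r$ consecutive blocks of $i$ factors. One of the blocks has size at least
\[
|G|^{1/r}\ge|G|^{i/(2w)}\ge|A|^{i/(2C)},
\]
so we may take $c=1/(2C)$.
\end{proof}

\end{document}
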